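# Nonlinear Damping and Persistent Oscillation of Homogeneous Fermi Condensates with a Narrow Feshbach Resonance and Background Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collisionless relaxation of a homogeneous Fermi condensate is determined in the BCS regime, for amplitude and phase perturbations of any size, when a narrow Feshbach resonance is accompanied by a weak background interaction $U$. The known exact solutions do not apply when both couplings are present. We prove that, as the couplings tend to zero, the nonlinear mean-field dynamics on times of order $U^{-2}$ reduces to a model for the pairs at the gap edge, whose asymptotics we obtain exactly. The $t^{-1/2}$ decay of the amplitude mode is only a transient. What follows it depends on the tilt $\theta$ of the pseudospin at the Fermi surface. For $U\cos\theta<0$ the mode decays as $t^{-3/2}$. For $U\cos\theta>0$ the decay stops, leaving an oscillation whose amplitude and frequency are found in closed form. This frequency can lie inside the pair-breaking continuum.

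## I. Introduction

A sudden change of magnetic field near a Feshbach resonance sets the amplitude of a Fermi condensate oscillating. Such oscillations have been resolved in time in a cold gas [1], and their power-law decay has recently been measured in a cavity simulator of the BCS model [2].

The theory is well developed when there is a single coupling. Volkov and Kogan found that small oscillations of a superconductor decay as $t^{-1/2}$ [3]. Gurarie showed that this holds for positive chemical potential and changes to $t^{-3/2}$ in the BEC regime [4]. The one-channel model and the two-channel model without background scattering are both integrable. This allowed Yuzbashyan and collaborators to classify their behaviour after quenches of any size [5,6].

A real resonance has both an atom–molecule coupling $g$ and a background interaction $U$, and no Lax representation is known for that case. Lin, Lee and Rivers considered this model in linear response [7]. They obtained $t^{-3/2}$ decay for $U=0$, and argued that a nonzero $U$ would restore $t^{-1/2}$ decay at the latest times. Work on other nonintegrable models shows that the $t^{-1/2}$ law is fragile. An energy-dependent or retarded interaction can bind the amplitude mode below the continuum [8,9], and a second band can change the exponent to $3/2$ [10]. For finite quenches, Scaramazza, Smacchia and Yuzbashyan found numerically a relaxation time that diverges as integrability is approached [11]. These studies rest on linearization about an equilibrium or steady state, or on numerical integration.

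Here we treat the nonlinear problem with both couplings, for a narrow resonance and weak background scattering. The perturbation is not assumed small. We show that the dynamics on the time scale set by $U$ is described by a single function of scaled time and one angle, and we determine that function's asymptotics.

We find that the regimes occur in the opposite order to that proposed in [7]. The $t^{-1/2}$ law comes first. After a time $t_*\propto U^{-2}$ it gives way either to $t^{-3/2}$ decay or to an undamped oscillation. For small perturbations the latter is a bound state of the familiar kind. For large ones it can lie above the pair-breaking threshold, and it can occur for repulsive $U$. The results are Eqs. (28) and (29).

## II. Mean-field equations

We describe the atoms by Anderson pseudospins $\mathbf s(\epsilon,t)$, with $|\mathbf s|\le 1/2$, and set
$$\mathbf J=\int d\epsilon\,\rho(\epsilon)\,\mathbf s,\qquad J_-=J_x-iJ_y .$$
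The density of states $\rho$ is $m\sqrt{2m\epsilon}/2\pi^2$ times a smooth cutoff that vanishes at high energy. With molecular field $\phi$ and detuning $\nu$, the homogeneous mean-field equations for the action of [7] are
$$\dot{\mathbf s}=2(-\mathrm{Re}\,\Delta,\ \mathrm{Im}\,\Delta,\ \epsilon)\times\mathbf s,\qquad i\dot\phi=\nu\phi+gJ_-,\qquad \Delta=UJ_--g\phi. \tag{1}$$
Here $\Delta$ is the combined condensate. The background is attractive for $U>0$, and we allow either sign $\eta=\mathrm{sgn}\,U$.

We pass to the rotating frame in which $r=-g\phi$ is real and positive. This frame turns at the rate $\nu-g^2J_x/r$. Conservation of particle number gives $r^2=\Delta_0^2-g^2[J_z-J_z(0)]$, where $\Delta_0=r(0)$. Equations (1) become
$$\dot{\mathbf s}=[2\epsilon\,\hat{\mathbf z}+\nabla F(\mathbf J)]\times\mathbf s,\qquad F=-\nu J_z-U(J_x^2+J_y^2)-2r(J_z)J_x . \tag{2}$$
They conserve $\int d\epsilon\,\rho\,2\epsilon s_z+F$.

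The limit we study is $U\to0$ with $\rho$, $\Delta_0$, $\nu=2\mu_0$ and the resonance width $g^2/U$ held fixed. We take $\mu_0>0$ and $\rho_0=\rho(\mu_0)>0$, which is the BCS regime. Most particles are then in the molecular condensate, as they are at a narrow resonance whenever the chemical potential is comparable with the gap.

The initial state $\mathbf s(\epsilon,0)$ is any smooth function. It may depend on $U$, provided it converges together with its derivatives. We write its limiting value at the Fermi surface as
$$\mathbf s(\mu_0,0)=s_0(\cos\theta,\ \sin\theta\sin\varphi,\ -\sin\theta\cos\varphi), \tag{3}$$
with $s_0>0$, $0<\theta<\pi$ and $\theta\neq\pi/2$. For example, start from the ground state at detuning $\nu_i$, quench to $\nu$, and shift the relative phase of atoms and molecules by $\chi$. Then $s_0=1/2$ and
$$\cos\theta=\frac{\Delta_0\cos\chi}{\sqrt{\Delta_0^2+(\nu-\nu_i)^2/4}}. \tag{4}$$

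The small parameter and the associated time are
$$\kappa=\pi\rho_0s_0|U|,\qquad t_*=\frac1{\kappa^2\Delta_0}. \tag{5}$$
For $s_0=1/2$, $\kappa$ is the Fermi momentum times the magnitude of the background scattering length.

## III. The threshold model

We shall see in Sec. IV that the pseudospins near the Fermi surface obey a closed set of equations in the scaled time $\tau=t/t_*$. These involve unit vectors $\mathbf n(p,\tau)$, with $p$ real and $n_\perp=n_1-in_2$:
$$\partial_\tau n_\perp=-ip^2n_\perp+ib\,n_3,\qquad \partial_\tau n_3=-\mathrm{Im}(b^*n_\perp), \tag{6}$$
$$b(\tau)=\frac\eta\pi\lim_{\alpha\to0^+}\int dp\,e^{-\alpha p^2}n_\perp,\qquad \mathbf n(p,0)=\mathbf n_0=(\sin\theta,0,\cos\theta). \tag{7}$$
A solution is required to have $b$ locally integrable, with the limit in (7) holding in $L^1$ on bounded intervals.

This is the one-channel BCS model in one dimension, so the Lax method of [5,6] is available. In those papers the late-time behaviour is inferred from the roots of the Lax vector. We also need uniqueness and explicit bounds, so we give a direct derivation. In this section we suppose a solution is given on some interval starting at $\tau=0$. Its existence for all $\tau$ follows in Sec. IV. The constants $C,c>0$ depend only on $\theta$.

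For $\zeta$ off the positive real axis define
$$\mathsf L=\sigma_3+\frac\eta\pi\int dp\,\frac{\mathbf n\cdot\boldsymbol\sigma}{\zeta-p^2},\qquad \mathsf H=\begin{pmatrix}\zeta&b\\ b^*&-\zeta\end{pmatrix}.$$
Inserting $e^{-\alpha p^2}$, differentiating, and letting $\alpha\to0$ gives $\partial_\tau\mathsf L=-\frac i2[\mathsf H,\mathsf L]$. Hence
$$\mathsf L(\zeta,\tau)=\mathsf T\,\mathsf L(\zeta,0)\,\mathsf T^{-1},\qquad \partial_\tau\mathsf T=-\tfrac i2\mathsf H\mathsf T,\qquad \mathsf T(\zeta,0)=1 .$$
The matrix $\mathsf T$ is entire in $\zeta$ and has unit determinant. It satisfies $\mathsf T(\zeta^*)^\dagger=\mathsf T(\zeta)^{-1}$ and $\|\mathsf T\|\le e^{\tau|\mathrm{Im}\,\zeta|/2}$.

Let $k=\sqrt{-\zeta}$ with $\mathrm{Re}\,k>0$, and set $\mathsf N=k\mathsf L/\lambda$, where $\lambda\sim k$ at infinity and
$$\lambda^2=k^2-2\eta k\cos\theta+1,\qquad \mathsf N(\zeta,0)=\frac{k\sigma_3-\eta\,\mathbf n_0\cdot\boldsymbol\sigma}{\lambda}. \tag{8}$$
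Then $\mathsf N^2=1$. The zeros of $\lambda$ are at $k=\eta e^{\pm i\theta}$, so there are two cases.

- If $\eta\cos\theta<0$, there are no zeros with $\mathrm{Re}\,k\ge0$. We put $R=\zeta$ and $f=1$.
- If $\eta\cos\theta>0$, there are zeros at $\zeta=\omega\pm i|\sin2\theta|$, where $\omega=-\cos2\theta$. We put $f=R=\sqrt{\zeta^2-2\omega\zeta+1}\sim\zeta$, and cut $R$ and $\lambda$ along the vertical segment joining the zeros.

In both cases $f\mathsf N$ is analytic off the positive real axis. Also, $R$ is real on the real axis, and $\mathrm{Im}\,R>0$ above it and off the cut.

The basic estimate concerns the projectors $\Pi_\pm=[1\pm\mathsf N(\zeta,0)]/2$. For $\mathrm{Im}\,\zeta\ge0$,
$$\|\mathsf T\Pi_\pm\|=\|\Pi_\mp\mathsf T^{-1}\|\le C\left|\frac{1+k}{\lambda}\right|e^{\pm\tau\,\mathrm{Im}R/2}. \tag{9}$$
The equality holds because the two matrices are adjugates of each other. For the inequality consider the Baker–Akhiezer function
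$$\Psi=\frac{\lambda}{1+k}\,e^{-i\tau R/2}\,\mathsf T\,\Pi_- .$$
It is analytic on the two-sheeted cover of the upper half plane whose sheets are related by $(\lambda,R)\to(-\lambda,-R)$. On the real axis $\mathsf T$ is unitary, so $\|\Psi\|\le C$ there. By the maximum principle, (9) follows if $\Psi$ is bounded at infinity for each fixed $\tau$.

On the sheet where $R\sim-\zeta$ this follows from the bound on $\|\mathsf T\|$. On the other sheet take $\zeta=iv$ with $v$ large. Since $|\mathbf n|=1$, we have $\mathsf N=\sigma_3+O(v^{-1/2})$ uniformly in time. Each column $\psi$ of $\mathsf T\Pi_-$ obeys $\mathsf N\psi=-\psi$, so $|\psi_1|^2\le C\|\psi\|^2/v$. Therefore
$$\partial_\tau\|\psi\|^2=v(|\psi_1|^2-|\psi_2|^2)\le(-v+2C)\|\psi\|^2 .$$
Thus $\Psi$ is bounded on the imaginary axis. It is of exponential type, so the Phragmén–Lindelöf theorem bounds it in both quadrants. This proves (9).

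Two consequences are immediate. First, $\mathsf N(\zeta,\tau)$ is bounded up to the real axis, away from the zeros of $\lambda$. Second, the solution is unique. Indeed, if $\mathsf T'$ belongs to another solution, then
$$\mathsf T'\mathsf T^{-1}=\sum_\pm(\mathsf T'\Pi_\pm)(\Pi_\pm\mathsf T^{-1})$$
is entire and bounded, by (9) and reflection in the real axis. It tends to $1$ for large real $\zeta$ by the Riemann–Lebesgue lemma. Hence $\mathsf T'=\mathsf T$.

We next move the discontinuity of $\mathsf N$ off the real axis, in the manner of Deift and Zhou [12]. On the upper side of the positive axis define
$$\mathsf X(\zeta,0)=2\left[\frac{\Pi_-\Pi_-^\dagger}{\mathrm{tr}\,\Pi_-\Pi_-^\dagger}-\Pi_-\right],\qquad \mathsf X(\zeta,\tau)=\mathsf T\,\mathsf X(\zeta,0)\,\mathsf T^{-1}. \tag{10}$$
The first term in the bracket is the orthogonal projector onto the range of $\Pi_-$. It follows that $\mathsf N-\mathsf X$ is Hermitian, and that $\mathsf X(\zeta,0)=\Pi_-\mathsf X(\zeta,0)\Pi_+$.

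The trace in (10) is at least $1$. So $\mathsf X(\zeta,0)$ continues analytically in $k$ to a neighbourhood of the half axis, including $k=0$ and $k=\infty$. If the cut crosses the half axis, the two sides are continued separately. Since $\mathsf N(\zeta,0)$ is Hermitian at $k=0$ and $k=\infty$, (9) gives
$$\|\mathsf X(\zeta,\tau)\|\le C\min(|\zeta|^{1/2},|\zeta|^{-1/2})\,e^{-\tau\,\mathrm{Im}R} \tag{11}$$
in the upper part of this neighbourhood.

Choose a contour $\gamma$ from $0$ to $\infty$ in that region, ending in a ray of positive slope. It touches the real axis only at $0$ and, if the cut crosses the positive axis, at $\omega$. It meets the axis at acute nonzero angles.

Let $\mathsf Y=f\mathsf N$ in the upper half plane, except between $\gamma$ and the positive axis, where $\mathsf Y=f(\mathsf N-\mathsf X)$. Extend it by $\mathsf Y(\zeta^*)=\mathsf Y(\zeta)^\dagger$. Then $\mathsf Y$ has no jump on the real axis, jumps by $f\mathsf X$ across $\gamma$, and is $O(1+|f|)$. By Liouville's theorem it equals a polynomial plus the Cauchy integrals of its jumps on $\gamma$ and its mirror image. For $\tau>0$ and $\zeta\to i\infty$ this gives
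$$f\mathsf N=\mathsf P(\zeta)+\frac{\mathsf W(\tau)}{\zeta}+O(\zeta^{-2}),\qquad \mathsf W=-\frac1{2\pi i}\int_\gamma f\,\mathsf X\,d\zeta+\text{h.c.} \tag{12}$$
The polynomial is $\mathsf P=\sigma_3$ in the first case and $\mathsf P=\zeta\sigma_3+\mathsf V(\tau)$ in the second, with $\mathsf V$ Hermitian and traceless. The expansion is locally uniform in $\tau>0$. It may therefore be inserted into the time integral of the Lax equation
$$\partial_\tau(f\mathsf N)_{12}=-i\zeta(f\mathsf N)_{12}+ib\,(f\mathsf N)_{11}. \tag{13}$$

### A. The damped regime

For $\eta\cos\theta<0$, the terms of order $\zeta^0$ in (13) give $b=\mathsf W_{12}$. On $\gamma$ we have $\mathrm{Im}\,R\ge c|\zeta|$, so (11) yields
$$|b(\tau)|\le C\min(\tau^{-1/2},\tau^{-3/2}). \tag{14}$$

To find the late-time coefficient, write $\mathsf X(\zeta,0)=k\mathsf X_1+O(k^2)$. From (8),
$$\mathsf N(\zeta,0)=-\eta\,\mathbf n_0\cdot\boldsymbol\sigma+k(\sigma_3-\cos\theta\,\mathbf n_0\cdot\boldsymbol\sigma)+O(k^2).$$
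On the positive axis $k$ is imaginary and $\mathsf X-\mathsf X^\dagger=\mathsf N-\mathsf N^\dagger$. Since $\mathsf X$ is nilpotent, $\|\mathsf X_1\|=2\sin\theta$.

By (14), $b$ is integrable on $(0,\infty)$. Hence $\mathsf T(w/\tau,\tau)\to e^{-iw\sigma_3/2}\mathsf T_\infty$ as $\tau\to\infty$, with $\mathsf T_\infty$ unitary. The decay in (11) then forces $\mathsf T_\infty\mathsf X_1\mathsf T_\infty^{-1}$ to have only a $21$ entry, of modulus $2\sin\theta$. We put $\zeta=w/\tau$ in (12) and use dominated convergence. The remaining integral has modulus $\Gamma(3/2)$, so
$$b(\tau)=\frac{\sin\theta}{2\sqrt\pi}\,e^{i\delta}\,\tau^{-3/2}\,[1+o(1)], \tag{15}$$
with a constant phase $\delta$.

### B. The undamped regime

For $\eta\cos\theta>0$, the terms of order $\zeta$ in (13) give $\mathsf V_{12}=b$. The identity $(R\mathsf N)^2=\zeta^2-2\omega\zeta+1$ gives $\mathsf V_{11}=\cos2\theta$ at order $\zeta$. At order $\zeta^0$ this identity and (13) give
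$$|b|^2=\sin^22\theta-2\mathsf W_{11},\qquad \partial_\tau b=i\cos2\theta\;b-i\mathsf W_{12}. \tag{16}$$

On $\gamma$, $\mathrm{Im}\,R$ grows linearly at infinity and vanishes at most quadratically at the points of contact with the real axis. By (11), $\|\mathsf W\|\le C\max(\tau^{-3/2},\tau^{-1/2})$. Therefore, at late times,
$$|b|=|\sin2\theta|+O(\tau^{-1/2}),\qquad \frac{\partial_\tau b}{b}=i\cos2\theta+O(\tau^{-1/2}). \tag{17}$$

Equations (14) and (16) also show that, in either regime, every solution obeys
$$|b(\tau)|\le C(1+\tau^{-3/4}) \tag{18}$$
for as long as it exists.

## IV. Narrow resonance with background scattering

We now derive (6) and (7) from the full equations (2), using units in which $\Delta_0=1$. We expand about a constant field
$$\mathbf B_*=2(-\Delta_*,0,\xi),\qquad \xi=\epsilon-\mu_*,\qquad \Omega=|\mathbf B_*| ,$$
and use the local frame $\mathbf e_3=\mathbf B_*/\Omega$, $\mathbf e_2=\hat{\mathbf y}$, $\mathbf e_1=\mathbf e_2\times\mathbf e_3$. At $\xi=0$ this frame is $(\mathbf e_1,\mathbf e_2,\mathbf e_3)=(\hat{\mathbf z},\hat{\mathbf y},-\hat{\mathbf x})$.

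The two constants are fixed by
$$\nabla F(\mathbf J_*)=-2(\Delta_*,0,\mu_*),\qquad \mathbf J_*=\int d\epsilon\,\rho\;\mathbf e_3\,[\mathbf e_3\cdot\mathbf s(\epsilon,0)]. \tag{19}$$
Throughout the bounded range of $\mathbf J$, the Hessian of $F$ is
$$F''=\begin{pmatrix}-2U&0&g^2\\0&-2U&0\\g^2&0&0\end{pmatrix}+O(\kappa^2). \tag{20}$$
So (19) is a contraction, with solution $(\Delta_*,\mu_*)=(1,\mu_0)+O(\kappa)$.

The rest of the field is $\mathbf h(t)=\nabla F(\mathbf J)-\nabla F(\mathbf J_*)$. It is independent of $\epsilon$ and is $O(\kappa)$ at all times. With $s_\perp=s_1-is_2$ and $h_\perp=h_1-ih_2$ in the local frame,
$$\dot s_\perp=-i(\Omega+h_3)s_\perp+ih_\perp s_3,\qquad \dot s_3=-\mathrm{Im}(h_\perp^*s_\perp). \tag{21}$$

Fix a scaled time $\tau_1$ and a large number $M$. Let $t_M$ be the smaller of $\tau_1t_*$ and the time at which $\int_0^t|\mathbf h|\,dt$ reaches $M$. We work on $[0,t_M]$, and show at the end that $t_M=\tau_1t_*$. In this section $C$ may depend on $M$ and $\tau_1$, while $C_0$ does not. Neither depends on $U$.

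### A. Dephasing

We iterate (21) to all orders in $\mathbf h$. Between interactions $s_\perp$, $s_\perp^*$ and $s_3$ rotate at frequencies $\Omega$, $-\Omega$ and $0$. No interaction takes $s_\perp$ directly to $s_\perp^*$. The contribution of order $n$ to $s_\perp$ is therefore a sum of at most $C_0^{n+1}$ terms
$$a(\epsilon)\int_{0<t_1<\dots<t_n<t}e^{-i\Omega v}\prod_{j=1}^n h_{i_j}(t_j)\,dt_j,\qquad v=t-\sum_jc_jt_j . \tag{22}$$
Here $c_j\in\{0,\pm1\}$ and the $h_i$ are Cartesian components. The amplitude $a$ is a product of $n+1$ smooth functions, so any fixed number of its derivatives is bounded by $C_0^{n+1}$.

Write $\Omega=2\Delta_*+q^2$, where $q$ has the sign of $\xi$, and put $\rho_*=\rho(\mu_*)\sqrt{\Delta_*}$. The method of stationary phase [13] gives
$$\int d\epsilon\,\rho\,a\,e^{-iq^2v}=\rho_*\,a(\mu_*)\sqrt{\frac{\pi}{1+iv}}+O\!\left(\frac{C_0^{n+1}}{(1+|v|)^{3/2}}\right). \tag{23}$$
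The error term includes the contribution of the band edge $\epsilon=0$.

Let $\mathbf S(q,t)$, for all real $q$, solve (21) with the same $\mathbf h(t)$ and with $\Omega=2\Delta_*+q^2$, but with the frame and the initial spin frozen at $\xi=0$. Its series is (22) with $a(\mu_*)$ in place of $a(\epsilon)$. For a smooth weight $w$ define
$$P_w=\int d\epsilon\,\rho\,w\,s_\perp,\qquad Q_\alpha=\rho_*\int dq\,e^{-\alpha q^2}S_\perp,\qquad Q=Q_1 .$$
The kernel in the series for $Q_\alpha$ is $\sqrt{\pi/(\alpha+iv)}$. For any interval $I\subset[0,t_M]$ and any $\alpha\ge1$ we then have
$$\int_0^{t_M}|P_w-w(\mu_*)Q|\,dt\le C, \tag{24a}$$
$$\int_I|Q|\,dt\le C|I|^{1/2}, \tag{24b}$$
$$\int_0^{t_M}|Q_\alpha-Q|\,dt\le C\alpha^{1/2}, \tag{24c}$$
$$|P_w(t)|\le C\,[(1+t)^{-1/2}+\kappa^{1/2}]. \tag{24d}$$

For the first three bounds, integrate the modulus of the relevant kernel over $t$ at fixed $t_j$. For (24c) this uses
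$$\int dv\,\big|(\alpha+iv)^{-1/2}-(1+iv)^{-1/2}\big|\le C_0\,\alpha^{1/2}.$$
The remaining ordered integrals are at most $M^n/n!$, so the series converges.

For (24d), the terms with all $c_j=0$ give $(1+t)^{-1/2}$. In every other term integrate first over one $t_j$ with $c_j\neq0$, splitting the range at $|v|=1/\kappa$. The bounds $|\mathbf h|\le C_0\kappa$ and $\int|\mathbf h|\le M$ give a factor $C\kappa^{1/2}$, and the other integrals are at most $M^{n-1}/(n-1)!$.

### B. The saturated value

The longitudinal part of $\mathbf J$ is $\bar{\mathbf J}=\int d\epsilon\,\rho\,\mathbf e_3s_3$, and $\bar{\mathbf J}(0)=\mathbf J_*$. We need to know that it settles well before $t_*$. We claim that
$$|\bar{\mathbf J}(t)-\bar{\mathbf J}(t')|\le C\kappa\sup_{[t',t]}|\mathbf J-\mathbf J_*|. \tag{25}$$

Consider $\int d\epsilon\,\rho\,w\,s_3$ for a smooth weight $w$. If $w(\mu_*)=0$, its time derivative is a sum of products $h_iP_{w_i}$ with $w_i(\mu_*)=0$. Then (24a) and (20) bound its change as in (25). If $w=\Omega$, we use conservation of energy in the form
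$$\int d\epsilon\,\rho\,\Omega\,s_3+\big[F(\mathbf J)-F(\mathbf J_*)-\nabla F(\mathbf J_*)\cdot(\mathbf J-\mathbf J_*)\big]=\text{const}.$$
The bracket is $O(\kappa|\mathbf J-\mathbf J_*|^2)$, so the same bound holds. Every smooth weight is a combination of these two kinds, which proves (25).

Put $t_0=1/\kappa$ and $\mathbf J_\infty=\bar{\mathbf J}(t_0)$. Up to $t_0$ we have $\int|\mathbf h|\le C_0$, whatever the value of $M$. So (25) gives $|\mathbf J_\infty-\mathbf J_*|\le C_0\kappa$. After $t_0$, (24d) and (25) give first $|\mathbf J-\mathbf J_*|\le C\kappa^{1/2}$ and then $|\bar{\mathbf J}-\mathbf J_\infty|\le C\kappa^{3/2}$.

Applying (24a) to the transverse part of $\mathbf J$, we conclude that
$$\mathbf J=\mathbf J_\infty+\hat{\mathbf z}\,\mathrm{Re}\,Q-\hat{\mathbf y}\,\mathrm{Im}\,Q+\mathbf J_{\rm rem},\qquad \int_0^{t_M}|\mathbf J_{\rm rem}|\,dt\le C\kappa^{-1/2}.$$
By (20) and (24b),
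$$\mathbf h=\bar{\mathbf h}+(g^2\,\mathrm{Re}\,Q,\ 2U\,\mathrm{Im}\,Q,\ 0)+\mathbf h_{\rm rem},\qquad \int_0^{t_M}|\mathbf h_{\rm rem}|\,dt\le C\kappa^{1/2}. \tag{26}$$
The constant vector $\bar{\mathbf h}=F''(\mathbf J_*)(\mathbf J_\infty-\mathbf J_*)$ has $\bar h_y=0$ and $|\bar{\mathbf h}|\le C_0\kappa^2$.

We define the saturated gap by $\Delta_\infty=\Delta_*-\bar h_x/2$. It equals $\Delta_*+O(\kappa^2)$. Thus (19) gives the shift of the condensate to first order in the couplings, for a perturbation of any size.

### C. The slow dynamics

We rescale by $t=\tau t_*$ and $q=\kappa p$, and set
$$S_\perp=-s_0e^{-2i\Delta_\infty t}n_\perp,\qquad S_3=-s_0n_3,\qquad b_\kappa(\tau)=-Ut_*e^{2i\Delta_\infty t}Q .$$
In the frozen frame $h_3=-h_x$ and $h_\perp=h_z-ih_y$. By (26), $\mathbf n$ therefore obeys (6) with $b$ replaced by $\tilde b$ and $p^2$ by $p^2+d$, where
$$\tilde b=b_\kappa-b_\kappa^*e^{4i\Delta_\infty t}+t_*\bar h_ze^{2i\Delta_\infty t},\qquad d=\frac{g^2}{U}\,\mathrm{Re}\big(b_\kappa e^{-2i\Delta_\infty t}\big). \tag{27}$$
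Both expressions hold up to errors $O(\kappa^{1/2})$ in $L^1(d\tau)$.

In the scaled variables, (24b) reads $\int_I|b_\kappa|\,d\tau\le C|I|^{1/2}$. For each fixed $\alpha>0$ and small $\kappa$, (24c) and (5) give
$$\int d\tau\left|b_\kappa-\frac\eta\pi\int dp\,e^{-\alpha p^2}n_\perp\right|\le C\alpha^{1/2}+o(1).$$
The first bound makes the Gaussian integrals equicontinuous in $\tau$ as $\kappa\to0$. The second then makes $b_\kappa$ precompact in $L^1$.

Take a sequence along which $t_M/t_*\to\bar\tau$ and $b_\kappa$ converges in $L^1$ on compact subintervals of $[0,\bar\tau)$. The interval left over at the end is negligible by the first bound. By the Riemann–Lebesgue lemma, the time integrals of the rapidly oscillating terms in (27) tend to zero uniformly.

For each $p$ we thus have a linear equation whose coefficients are bounded in $L^1$ and have uniformly convergent time integrals. Integration by parts and Gronwall's inequality give uniform convergence of its solutions. The limit satisfies (6) and (7), with $n_\perp(p,0)=e^{i\varphi}\sin\theta$. Hence $b_\kappa\to e^{i\varphi}b$, where $b$ is the unique solution of Sec. III.

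It remains to remove the stopping time. By (26),
$$\int_0^{t_M}|\mathbf h|\,dt\le C_0\tau_1+C_0\int_0^{\bar\tau}|b|\,d\tau+o(1).$$
By (18), the right side is bounded independently of $M$, apart from the $o(1)$. If we choose $M$ above this bound, the integral cannot reach $M$ for small $\kappa$, so $t_M=\tau_1t_*$. Since $\tau_1$ was arbitrary, $b$ exists for all $\tau$. By uniqueness, the convergence holds without passing to a subsequence.

Finally, $\mathrm{Re}\,\Delta=\Delta_*-h_x/2$. The difference $|\Delta|-\mathrm{Re}\,\Delta=O(U^2J_y^2)$ has time integral $O(\kappa)$ and can be dropped. Restoring units, we obtain from (26)
$$\boxed{\;|\Delta(t)|=\Delta_\infty+\eta A\left\{\mathrm{Re}\!\left[b(t/t_*)\,e^{i\varphi-2i\Delta_\infty t}\right]+\mathcal R\right\},\qquad A=\frac\pi2\rho_0s_0\,g^2\kappa\;} \tag{28}$$
where $\int_0^{\tau_1}|\mathcal R|\,d\tau\to0$ as $U\to0$, for every $\tau_1$. The molecular amplitude $|g\phi|$ carries the same oscillation.

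At small $\tau$, the zeroth term in the series for (7) gives $b\simeq\eta\sin\theta\,(i\pi\tau)^{-1/2}$. By the argument for (24b), the higher terms contribute only $O(\tau^{1/2}\int_0^\tau|b|)=o(\tau^{1/2})$ in $L^1(0,\tau)$. Together with (15) and (17), this gives the envelope of the oscillation:
$$A|b|\simeq\begin{cases}\dfrac{A\sin\theta}{\sqrt\pi}\left(\dfrac{t_*}{t}\right)^{1/2}, & t\ll t_*,\\[3mm] \dfrac{A\sin\theta}{2\sqrt\pi}\left(\dfrac{t_*}{t}\right)^{3/2}, & t\gg t_*,\quad U\cos\theta<0,\\[3mm] A\,|\sin2\theta|, & t\gg t_*,\quad U\cos\theta>0.\end{cases} \tag{29}$$
The frequency is $2\Delta_\infty$ in the first two cases. In the third it is
$$\omega_H=2\Delta_\infty-\kappa^2\Delta_0\cos2\theta. \tag{30}$$

The first line of (29) does not depend on $U$. It is the $t^{-1/2}$ law found for $U=0$ in [4,6], and not the $t^{-3/2}$ law of [7]. The constant $2(2\mu-\bar\nu)$ that produces the faster decay in [7] has already been included there through the gap equation.

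The action of [7] omits the Hartree energy, which adds $-UJ_z^2$ to $F$ together with a small shift of $\nu$. This changes (20) only by $F''_{zz}=-2U$. The oscillating part of $h_\perp$ becomes $-2UQ$ in place of $-U(Q-Q^*)$. The proof is otherwise unchanged, and (28)–(30) hold with $\kappa$ doubled.

## V. Conclusions

We have determined how weak background scattering alters the relaxation of a Fermi condensate at a narrow Feshbach resonance, for finite perturbations in the BCS regime. Although no exact solution of the full model is known, its slow dynamics is integrable and depends on the initial state only through the pseudospin at the Fermi surface. The $t^{-1/2}$ decay ends at $t_*\propto U^{-2}$. This is an explicit example of a time scale that diverges at an integrable point, as seen numerically in other pairing models [11].

For a pure detuning quench, (4) gives $\cos\theta>0$. A repulsive background then produces $t^{-3/2}$ decay, and an attractive one leaves a persistent oscillation. Three features of the latter lie beyond linear response:

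- Its amplitude varies as $|\sin2\theta|$, so it is largest at $|\nu-\nu_i|=2\Delta_0$ and falls for stronger quenches.
- For those stronger quenches, (30) puts its frequency above $2\Delta_\infty$, inside the pair-breaking continuum.
- A phase shift with $\cos\chi<0$ interchanges the two outcomes, so a repulsive background can also sustain it.

The results are limits in which the couplings tend to zero first and $t/t_*$ is then taken large. We have not proved a statement about $t\to\infty$ at fixed couplings, nor treated broad resonances or the boundary $\theta=\pi/2$. As in [4,7], collisions and spatial fluctuations are outside the model. Cavity simulators, which realize homogeneous pseudospin dynamics directly [2], may be the simplest setting in which to look for the crossover.

## References

[1] P. Dyke *et al.*, Phys. Rev. Lett. **132**, 223402 (2024).

[2] C. Maruko *et al.*, arXiv:2610.14171.

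[3] A. F. Volkov and Sh. M. Kogan, Sov. Phys. JETP **38**, 1018 (1974).

[4] V. Gurarie, Phys. Rev. Lett. **103**, 075301 (2009).

[5] E. A. Yuzbashyan, O. Tsyplyatyev and B. L. Altshuler, Phys. Rev. Lett. **96**, 097005 (2006).

[6] E. A. Yuzbashyan, M. Dzero, V. Gurarie and M. S. Foster, Phys. Rev. A **91**, 033628 (2015).

[7] C.-Y. Lin, D.-S. Lee and R. J. Rivers, arXiv:1201.2019.

[8] R. A. Barankov and L. S. Levitov, arXiv:0704.1292.

[9] M. Dzero and E. A. Yuzbashyan, arXiv:2610.10826.

[10] T. Cui, M. Schütt, P. P. Orth and R. M. Fernandes, arXiv:1908.06125.

[11] J. A. Scaramazza, P. Smacchia and E. A. Yuzbashyan, Phys. Rev. B **99**, 054520 (2019).

[12] P. Deift and X. Zhou, Ann. Math. **137**, 295 (1993).

[13] A. Erdélyi, *Asymptotic Expansions* (Dover, New York, 1956), Ch. 2.
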